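\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\wh}{\widehat}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Shifted parabolic ideals and affine root subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Feigin and Silantyev showed that functions vanishing on certain
unions of affine planes form submodules in the polynomial representation of a
double affine Hecke algebra. We give a short proof of their theorem. It defines
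each plane by the simple roots of an affine root subsystem, after which the
affine generators need no separate treatment. The same description gives a
proof, for all admissible parameters, of their theorem on the restriction of
Macdonald--Ruijsenaars operators to these planes.
\end{abstract}

\noindent{\bf Keywords:} double affine Hecke algebra; affine root subsystem;
wheel condition; Macdonald operator

\tableofcontents

\section{Introduction}

Our aim is to simplify the proof of the theorem which underlies the
construction of generalized Macdonald--Ruijsenaars systems from double affine
Hecke algebras (DAHAs). The usual systems were introduced by
Ruijsenaars~\cite{Ru} and Macdonald, and Cherednik derived them from the
polynomial representation of DAHA (see~\cite{C,M}). Deformations with particles
of two kinds were found by Chalykh~\cite{Ch1} and by Sergeev and
Veselov~\cite{SV}.

Feigin and Silantyev~\cite{FS} obtained such deformations for arbitrary root
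systems. They attach a union of affine planes $\D$ to a set of simple roots.
Their main theorem~\cite[Theorem~3.3]{FS} says that the ideal $I_\D$ of
functions vanishing on $\D$ is a DAHA submodule when certain generalized Coxeter
numbers equal the shift parameter $\hbar$. They then restrict the
Macdonald--Ruijsenaars operators to one of the planes~\cite[Theorem~4.1]{FS}.
Earlier ideals of this kind are given by the wheel conditions of~\cite{FJMM} and
of Kasatani~\cite{K1,K2}. The analogous ideals for rational Cherednik algebras
were determined in~\cite{F}.

The only proof of the invariance theorem for general root systems that we know
is the one in~\cite{FS}. It deals in turn with $T_1,\ldots,T_n$, with the group
$\Pi$ and with $T_0$. Most of the work lies in the last two steps, where one
constructs an element of the Weyl group that labels the image of a plane. This
requires case distinctions, properties of minuscule coweights and of the maximal
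root, and symmetries of extended Dynkin diagrams.

We avoid these two steps by changing the description of the planes. The
condition on the Coxeter numbers says that each plane satisfies one more
equation for each component of the corresponding subsystem. With these equations
added, the plane is defined by the indecomposable positive roots of an
\emph{affine} subsystem. Any transformation that keeps the positive roots of
this subsystem positive then sends the plane to another plane of $\D$, and no
computation of the image is needed.

Several ingredients are known. The two alternatives that we consider for $T_i$
are those used for $i\ne0$ in~\cite[Proposition~3.5]{FS} and, in type $A$,
in~\cite[Proposition~3.4]{K1}. A similar mechanism governs Ram's calibration
graphs~\cite{Ra}. In type $A$ the additional equation is the arrow that closes
Kasatani's wheel, and in general it occurs within the computations
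of~\cite[Subsections~3.2, 3.3]{FS}. Canonical simple roots of reflection
subgroups go back to Deodhar~\cite{De} and Dyer~\cite{Dy}; see~\cite{DL} for
affine Weyl groups. Our contribution is to take these roots as the definition of
the planes. No result of the papers named in this paragraph is used in the
proofs.

The paper is organized as follows. Section~\ref{sec2} fixes the notation. In
Section~\ref{sec3} we state and prove the invariance theorem
(Theorem~\ref{ThInv}). The remaining sections are applications and are not
needed for that proof. In Section~\ref{sec4} we prove the restriction theorem
(Theorem~\ref{ThRes}). The argument in~\cite{FS} passes through generic
parameters and leaves two auxiliary claims to the reader; ours works directly at
the given parameters. Section~\ref{sec5} covers the invariant ideals for DAHAs
of types $\wh R^\vee$ and $(C_n^\vee,C_n)$.

\section{DAHA and its polynomial representation}
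\label{sec2}

We keep close to the notation of~\cite{FS}. The facts recalled in this section
can be found in~\cite{C,H,M}.

\subsection{Affine roots}

Fix a reduced irreducible root system $R\subset\mathbb R^n\subset V=\C^n$ of
rank $n$, with positive roots $R_+$, simple roots
$\Delta=\{\alpha_1,\ldots,\alpha_n\}$, maximal root $\theta$ and Weyl group $W$.
We write $P$, $P^\vee$, $Q^\vee$ for the weight, coweight and coroot lattices.
Fix also $\hbar\in\C\setminus\pi\ii\mathbb Q$.

An \emph{affine root} is a function on $V$ of the form
\[
 a=[\alpha,k\hbar]\colon\ x\mapsto(\alpha,x)+k\hbar,\qquad\alpha\in R,\ k\in\Z.
\]
We call $\alpha$ its \emph{gradient} and identify $\alpha$ with $[\alpha,0]$.
The root $a$ is positive if $k>0$, or if $k=0$ and $\alpha\in R_+$. Let $\wh R$
and $\wh R_+$ be the sets of all and of positive affine roots. Put
$\alpha_0=[-\theta,\hbar]$, and let $s_i$ be the orthogonal reflection in the
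hyperplane $\alpha_i(x)=0$, $0\le i\le n$.

The extended affine Weyl group $\wh W$ consists of the maps
$\hat w=\tau(\lambda)w$, where $w\in W$, $\lambda\in P^\vee$ and
$\tau(\lambda)x=x+\hbar\lambda$. We call $w$ the linear part of $\hat w$. The
group acts on functions by $(\hat wf)(x)=f(\hat w^{-1}x)$. It permutes $\wh R$,
acting on gradients through the linear part. Let $\Pi\subset\wh W$ be the
stabilizer of the set $\{\alpha_0,\ldots,\alpha_n\}$. We use two standard facts.
\begin{itemize}
\item[(A)] The roots $\alpha_0,\ldots,\alpha_n$ are linearly independent, and
every element of $\wh R_+$ is a non-negative integer combination of them. Hence
no $\alpha_i$ is a sum of two or more elements of $\wh R_+$.
\item[(B)] The group $\Pi$ preserves $\wh R_+$, and $s_i$ preserves
$\wh R_+\setminus\{\alpha_i\}$.
\end{itemize}
Every affine root is a $\tau(P^\vee)$-translate of its gradient. So
$\wh W$-invariant functions on $\wh R$ are the same as $W$-invariant functions
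on $R$, evaluated at the gradient, and we do not distinguish between them.

\subsection{Polynomial representation}

Let $t\colon\wh R\to\C\setminus\{0\}$ be $\wh W$-invariant and put
$t_i=t_{\alpha_i}$. The DAHA $\HH_t$ is generated by elements $X^\mu$
($\mu\in P$), the group $\Pi$ and $T_0,\ldots,T_n$. We will not need the
relations. The formulae
\begin{equation}\label{rep}
 X^\mu=e^{(\mu,x)},\qquad T_i=t_i+c_i\,(s_i-1),\qquad
 c_i=\frac{t_i^{-1}-t_ie^{-\alpha_i(x)}}{1-e^{-\alpha_i(x)}},
\end{equation}
together with the inclusion $\Pi\subset\wh W$, define a homomorphism from
$\HH_t$ to the smash product of $\wh W$ with the field of meromorphic functions
on $V$. These operators preserve the algebra $\C[P]$ spanned by the functions
$e^{(\mu,x)}$, $\mu\in P$.

Let $\F\supset\C[P]$ be \emph{any} algebra of continuous
$2\pi\ii Q^\vee$-periodic functions on $V$ which is preserved by these
operators, where $T_if$ is extended by continuity to the zeros of the
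denominator. Examples are $\C[P]$ and the algebra of entire periodic functions.

\begin{Rem}
In~\cite{FS} the functions are taken to be smooth. This needs some care, because
divided differences do not preserve smoothness in the real coordinates of $\C^n$
(consider $\bar z/z$). Our assumption covers every reading under which $\F$ is a
module.
\end{Rem}

For $f\in\F$ we have
\begin{equation}\label{wall}
 (T_if)(x)=t_if(x)\quad\text{if the numerator of $c_i$ vanishes at $x$.}
\end{equation}
Indeed, if the denominator is non-zero at $x$ then $c_i(x)=0$. Otherwise
$\alpha_i(x)\in2\pi\ii\Z$. Then $c_i$ is regular at $x$, since its denominator
has simple zeros as a function of $\alpha_i(x)$, and $f(s_ix)=f(x)$ by
periodicity.

\section{Invariance of shifted parabolic ideals}
\label{sec3}

Let $\eta\colon R\to\C$ be $W$-invariant and let $S_0\subset\Delta$. Denote by
$V_0$ the span of $S_0$, and by $W_0$ the Weyl group of the root system
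$R_0=R\cap V_0$. The set
\[
 W_+=\{u\in W\mid uS_0\subset R_+\}
\]
meets every coset $wW_0$ (see~\cite[Section~1.10]{H}). Put
\begin{gather*}
 \D_0=\{x\in V\mid(\alpha,x)=\eta_\alpha\text{ for all }\alpha\in S_0\},\\
 \D=\bigcup_{u\in W_+}u\D_0,\qquad I_\D=\{f\in\F\mid f|_\D=0\}.
\end{gather*}
Let $R_1,\ldots,R_m$ be the irreducible components of $R_0$, with simple roots
$S_\ell=S_0\cap R_\ell$ and maximal roots
$\theta_\ell=\sum_{\alpha\in S_\ell}n_\alpha\alpha$. Their generalized Coxeter
numbers are
\[
 h^\ell_\eta=\eta_{\theta_\ell}+\sum_{\alpha\in S_\ell}n_\alpha\eta_\alpha .
\]

\begin{Th}[{\cite[Theorem~3.3]{FS}}]\label{ThInv}
Assume that $h^\ell_\eta=\hbar$ for $\ell=1,\ldots,m$ and that
$t_\alpha^2=e^{\eta_\alpha}$ for all $\alpha\in R$. Then
$\HH_tI_\D\subset I_\D$.
\end{Th}

We redefine the planes in Subsection~\ref{sec31} and deduce the theorem in
Subsection~\ref{sec32}. Its hypotheses remain in force until the end of
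Section~\ref{sec4}.

\subsection{Planes from affine subsystems}
\label{sec31}

From now on $\Phi$ denotes a subsystem of the form $wR_0$, $w\in W$. Let
$\wh\Phi$ be the set of affine roots with gradient in $\Phi$, and let
$\wh\Phi_+=\wh\Phi\cap\wh R_+$. Call a root of $\wh\Phi_+$ \emph{indecomposable}
if it is not a sum of two or more roots of $\wh\Phi_+$. Define
\begin{equation}\label{DPhi}
 \D_\Phi=\{x\in V\mid a(x)=\eta_a\text{ for all indecomposable }a\in\wh\Phi_+\}.
\end{equation}

\begin{Lem}\label{LemMove}
Let $\hat w\in\wh W$ have linear part $w$. If $\hat w\wh\Phi_+\subset\wh R_+$,
then $\hat w\D_\Phi=\D_{w\Phi}$.
\end{Lem}

\begin{proof}
Put $\Psi=w\Phi$. The element $\hat w$ maps
$\wh\Phi=\wh\Phi_+\sqcup(-\wh\Phi_+)$ onto $\wh\Psi$, so by the assumption it
maps $\wh\Phi_+$ onto $\wh\Psi_+$. It preserves sums and the function $\eta$.
Hence it takes the equations of $\D_\Phi$ to those of $\D_\Psi$.
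\end{proof}

\begin{Lem}\label{LemSame}
We have $u\D_0=\D_{uR_0}$ for all $u\in W_+$. Consequently
$\D=\bigcup_\Phi\D_\Phi$, and $\D_\Phi$ is a translate of $\Phi^\perp$.
\end{Lem}

\begin{proof}
Put $a_\ell=[-\theta_\ell,\hbar]$. A positive affine root with gradient
$\alpha\in R_\ell$ can be written as
\[
 [\alpha,k\hbar]=k\,a_\ell+(k\theta_\ell+\alpha),
\]
and the last bracket is a non-negative integer combination of $S_\ell$. So for
$\Phi=R_0$ all indecomposable roots lie in $S_0\cup\{a_1,\ldots,a_m\}$. They
include $S_0$ by~(A). The equations given by the roots $a_\ell$ already hold on
$\D_0$, where
\begin{equation}\label{key}
 a_\ell(x)=\hbar-\sum_{\alpha\in S_\ell}n_\alpha\eta_\alpha
 =\hbar-h^\ell_\eta+\eta_{\theta_\ell}=\eta_{a_\ell}.
\end{equation}
Thus $\D_{R_0}=\D_0$. An element $u\in W_+$ maps $R_0\cap R_+$ into $R_+$ and
does not change the constant terms of affine roots. Therefore
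$u\D_0=\D_{uR_0}$ by Lemma~\ref{LemMove}. Finally, every $\Phi$ equals $uR_0$
for some $u\in W_+$, because $W_+$ meets every coset $wW_0$.
\end{proof}

\subsection{Invariance under the generators}
\label{sec32}

\begin{proof}[Proof of Theorem~\ref{ThInv}]
The operators $X^\mu$ preserve $I_\D$. So does $\Pi$, since it permutes the
planes $\D_\Phi$ by~(B) and Lemma~\ref{LemMove}. Let $f\in I_\D$ and
$0\le i\le n$. We show that $T_if$ vanishes on each plane $\D_\Phi$.

Suppose that $\alpha_i\in\wh\Phi$. Then $\alpha_i$ is indecomposable by~(A), so
$e^{\alpha_i(x)}=e^{\eta_{\alpha_i}}=t_i^2$ on $\D_\Phi$. By~\eqref{wall} we have
$T_if=t_if=0$ on this plane.

Suppose that $\alpha_i\notin\wh\Phi$. Then $s_i\D_\Phi\subset\D$ by~(B) and
Lemma~\ref{LemMove}, so both $f$ and $s_if$ vanish on $\D_\Phi$. The gradient of
$\alpha_i$ is not in $\Phi=R\cap\operatorname{span}\Phi$, so $\alpha_i$ is not
constant on $\D_\Phi$. Hence $c_i$ is finite on a dense subset of $\D_\Phi$. The
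function $T_if$ vanishes on this subset by~\eqref{rep}, and on the whole plane
by continuity.
\end{proof}

\begin{Ex}
Let $R=A_{N-1}$ and $S_0=\{e_1-e_2,\ldots,e_{k-1}-e_k\}$. The subsystems $\Phi$
correspond to the sequences $j_1<\ldots<j_k$. The equations~\eqref{DPhi} read
\[
 x_{j_1}-x_{j_2}=\ldots=x_{j_{k-1}}-x_{j_k}=x_{j_k}-x_{j_1}+\hbar=\eta .
\]
They form a closed wheel, and they are consistent exactly when $k\eta=\hbar$.
\end{Ex}

\section{Restriction of Macdonald--Ruijsenaars systems}
\label{sec4}

By~\eqref{rep}, an element $A\in\HH_t$ is represented by a finite sum
$\sum g_{\lambda,w}\,\tau(\lambda)w$ with meromorphic coefficients, where
$\lambda\in P^\vee$ and $w\in W$. On $W$-invariant meromorphic functions it acts
as the difference operator
\[
 M_A=\sum_{\lambda,w}g_{\lambda,w}\,\tau(\lambda).
\]
Let $\C[Y]^W\subset\HH_t$ be the subalgebra of invariant combinations of
Cherednik--Dunkl operators. It is commutative and preserves $\C[P]^W$
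(see~\cite{C,M}), and we need nothing else about it. The operators $M_A$ with
$A\in\C[Y]^W$ form the Macdonald--Ruijsenaars system.

Let $x\mapsto\bar x$ be the orthogonal projection onto $\overline V=V_0^\perp$,
and let $\overline{P^\vee}$ be the image of $P^\vee$. The shifts $\tau(\nu)$,
$\nu\in\overline{P^\vee}$, preserve $\D_0$. By a difference operator on $\D_0$
we mean a finite combination of these shifts with meromorphic coefficients. Put
\[
 G_\nu=\sum_{\lambda:\ \bar\lambda=\nu}\ \sum_{w\in W}g_{\lambda,w},
 \qquad\nu\in\overline{P^\vee}.
\]
Call $x\in\D_\Phi$ \emph{regular} if $e^{a(x)}\ne1$ for all
$a\in\wh R\setminus\wh\Phi$. These roots are non-constant on $\D_\Phi$, so only
countably many hyperplanes in $\D_\Phi$ are excluded. Let $\rho_\D$ be the
representation of $\HH_t$ on $\F/I_\D$.

\begin{Th}[{cf.~\cite[Theorem~4.1]{FS}}]\label{ThRes}
For every $A\in\HH_t$ the functions $G_\nu$ are holomorphic at the regular
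points of $\D_0$. The operator
$\overline{M_A}=\sum_\nu G_\nu|_{\D_0}\,\tau(\nu)$ satisfies
\begin{equation}\label{res}
 (Af)|_{\D_0}=\overline{M_A}\,\big(f|_{\D_0}\big),\qquad f\in\F^W,
\end{equation}
at these points. It depends only on $\rho_\D(A)$, and
$\rho_\D(A)\mapsto\overline{M_A}$ is an algebra homomorphism on
$\rho_\D(\C[Y]^W)$. In particular, the operators $\overline{M_A}$ with
$A\in\C[Y]^W$ commute.
\end{Th}

We want to replace $f$ by a function which agrees with it on $\D_0$ and is
constant along $V_0$. Such a function is only $W_0$-invariant, so we first
extend Theorem~\ref{ThInv} to this setting.

\subsection{Functions invariant under $W_0$}

Let $\OO_\Phi$ be the ring of fractions $h/d$ of the following form. The
numerator $h$ is entire and has periods $2\pi\ii\alpha^\vee$ for all
$\alpha\in\Phi$. The denominator $d$ is a product of factors $1-e^{-a}$ with
$a\in\wh R\setminus\wh\Phi$. Such fractions are holomorphic at the regular
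points of $\D_\Phi$, so they restrict to this plane. Note that
$\hat w\OO_\Phi=\OO_{w\Phi}$ if $\hat w\in\wh W$ has linear part $w$.

\begin{Prop}\label{PropLoc}
Let $A\in\HH_t$ and let $\varphi\in\OO_{R_0}$ be $W_0$-invariant. Then
$M_A\varphi\in\OO_{R_0}$. If $\varphi$ vanishes on $\D_0$, then so does
$M_A\varphi$.
\end{Prop}

The proof uses an induced module, an idea familiar from the parabolic
restriction functors of~\cite{BE}. See also~\cite{Ch2,FVV} for actions of
Cherednik algebras on vector-valued functions.

\begin{proof}
Consider families $F=(F_z)_{z\in W/W_0}$ of meromorphic functions on $V$. Let
functions act on them by multiplication, and let $\hat w=\tau(\lambda)w$ act by
$(\hat wF)_{wz}=\hat w(F_z)$. Then $\HH_t$ acts on families by~\eqref{rep}. Let
$\mathcal N$ be the space of families with $F_z\in\OO_{zR_0}$ for all $z$. Let
$\mathcal J\subset\mathcal N$ be the subspace where each $F_z$ vanishes on
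$\D_{zR_0}$.

We claim that both spaces are submodules. For $X^\mu$ and $\Pi$ this follows as
in Subsection~\ref{sec32}. Consider $(T_iF)_z$ for $F\in\mathcal N$, and put
$\Phi=zR_0$. If $\alpha_i\notin\wh\Phi$, then $c_i$ and $(s_iF)_z$ lie in
$\OO_\Phi$. Moreover, for $F\in\mathcal J$ the function $(s_iF)_z$ vanishes on
$\D_\Phi$ by~(B) and Lemma~\ref{LemMove}. This settles the first case. If
$\alpha_i\in\wh\Phi$, then the linear part of $s_i$ fixes the coset $z$. Writing
$F_z=h/d$ we get
\[
 (T_iF)_z=t_iF_z+\big(t_i^{-1}-t_ie^{-\alpha_i}\big)\cdot
 \frac{1}{d\cdot s_id}\cdot\frac{d\cdot s_ih-h\cdot s_id}{1-e^{-\alpha_i}}.
\]
The last fraction is entire, because by periodicity its numerator vanishes where
$e^{\alpha_i}=1$. So $(T_iF)_z\in\OO_\Phi$. The bracket vanishes on $\D_\Phi$, so
$(T_iF)_z=t_iF_z$ there. The claim follows.

Now put $F_{wW_0}=w\varphi$. This family is $W$-invariant and lies in
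$\mathcal N$. By Lemma~\ref{LemSame} it lies in $\mathcal J$ if $\varphi$
vanishes on $\D_0$. Shifts do not permute the components, so
$(AF)_{W_0}=M_A\varphi$, and both statements follow.
\end{proof}

\subsection{The restricted operators}

\begin{proof}[Proof of Theorem~\ref{ThRes}]
For $\xi\in\overline V$ apply Proposition~\ref{PropLoc} to $e^{(\xi,x)}$. This
gives
\[
 \sum_\nu e^{-\hbar(\xi,\nu)}G_\nu=e^{-(\xi,x)}M_Ae^{(\xi,x)}\in\OO_{R_0}.
\]
The functions $\xi\mapsto e^{-\hbar(\xi,\nu)}$ are linearly independent, so each
$G_\nu$ lies in $\OO_{R_0}$. This proves the first statement.

Let $f\in\C[P]^W$, and let $\tilde f$ be the function which agrees with $f$ on
$\D_0$ and is constant along $V_0$. Then $f-\tilde f$ is a $W_0$-invariant
element of $\OO_{R_0}$ vanishing on $\D_0$. By Proposition~\ref{PropLoc}, on
$\D_0$ we have
\[
 Af=M_Af=M_A\tilde f=\sum_\nu G_\nu\,\tau(\nu)\tilde f ,
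\]
which is~\eqref{res} for such $f$.

To pass to any $f\in\F^W$, recall the two cases of Subsection~\ref{sec32}. They
show that the value of $T_if$ at a regular point of a plane is a linear
combination of values of $f$ at regular points of the planes, with coefficients
independent of $f\in\F$. The same holds for $X^\mu$ and $\Pi$, and hence for $A$.
So at a regular point both sides of~\eqref{res} depend only on finitely many
values of $f$. The algebra $\C[P]^W$ separates the orbits of the group
$\Gamma=W\ltimes2\pi\ii Q^\vee$, so one of its elements has the same values as
$f$ at these points. This proves~\eqref{res} in general.

Next, for generic $x\in\D_0$ the points $x-\hbar\nu$,
$\nu\in\overline{P^\vee}$, lie in different $\Gamma$-orbits. Indeed, outside
countably many proper affine subspaces of $\D_0$, an equality
\[
 w(x-\hbar\nu)=x-\hbar\nu'+2\pi\ii\beta,\qquad w\in W,\ \beta\in Q^\vee,
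\]
can hold only if it holds identically on $\D_0$. Then $w$ fixes $\overline V$
pointwise, and projecting onto $\overline V$ gives
$\hbar(\nu'-\nu)=2\pi\ii\bar\beta$. The vectors $\nu'-\nu$ and $\bar\beta$ lie
in the rational span of $P^\vee$, and $\hbar\notin\pi\ii\mathbb Q$. Hence
$\nu=\nu'$.

It follows that elements of $\C[P]^W$ take arbitrary values at any finite number
of the points $x-\hbar\nu$. A difference operator on $\D_0$ is therefore
determined by its action on the restrictions of $\C[P]^W$. By~\eqref{res}, the
operator $\overline{M_A}$ depends only on $\rho_\D(A)$. For $A,A'\in\C[Y]^W$ the
operators $\overline{M_{AA'}}$ and $\overline{M_A}\;\overline{M_{A'}}$ agree on
these restrictions, since $A'$ preserves $\C[P]^W$. So they are equal.
\end{proof}

\section{The cases $\wh R^\vee$ and $(C_n^\vee,C_n)$}
\label{sec5}

The proof of Theorem~\ref{ThInv} used little about the coefficients $c_i$, and
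it applies to the other two families of DAHAs. We keep the definitions of $\D$
and $I_\D$.

For type $\wh R^\vee$ one takes $X^\mu$ with $\mu\in P^\vee$, replaces $Q^\vee$
by the root lattice in the periodicity condition, and replaces $\alpha_i$ by
$2\alpha_i/|\alpha_i|^2$ in $c_i$. Here $|\alpha_i|$ is the length of the
gradient.

For type $(C_n^\vee,C_n)$ one takes $R=C_n$ with $\alpha_n=2e_n$, omits $\Pi$,
and uses the Noumi representation~\cite{N}, in which
\[
 c_i=\frac{(1-t_iu_ie^{-\alpha_i/2})(1+t_iu_i^{-1}e^{-\alpha_i/2})}
 {t_i\,(1-e^{-\alpha_i})}.
\]
Here $t_i=t_1$ and $u_i=1$ for $0<i<n$, while $t_0,t_n,u_0,u_n$ are independent
non-zero parameters. In this case let $\eta$ take the value $\eta_1$ on the
short affine roots, and the value $\eta_n$ or $\eta_0$ on $[\pm2e_j,k\hbar]$
according as $k$ is even or odd. This function is invariant under the group
$\widetilde W$ generated by $s_0,\ldots,s_n$.

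\begin{Th}[{\cite[Theorems~6.1 and~5.2]{FS}}]
The ideal $I_\D$ is a submodule in each of the following cases.
\begin{itemize}
\item[(a)] The type is $\wh R^\vee$, all $h^\ell_\eta$ equal $\hbar$, and
$t_i^2=e^{2\eta_{\alpha_i}/|\alpha_i|^2}$ for $0\le i\le n$.
\item[(b)] The type is $(C_n^\vee,C_n)$. One has $h^\ell_\eta=\hbar$ whenever
$\alpha_n\notin S_\ell$, and $t_1^2=e^{\eta_1}$ if $n>1$, and
$\epsilon_nt_nu_n^{\epsilon_n}=e^{\eta_n/2}$ for some $\epsilon_n=\pm1$. If
$\alpha_n\in S_\ell$, then in addition, for some $\epsilon_0=\pm1$,
\[
 2(|S_\ell|-1)\eta_1+\eta_n+\eta_0=\hbar,\qquad
 \epsilon_0t_0u_0^{\epsilon_0}=e^{\eta_0/2}.
\]
\end{itemize}
\end{Th}

The notation differs from~\cite{FS} in two ways. In~(a) our $\eta_\alpha$ is
$|\alpha|^2\eta_{\alpha^\vee}/2$ there. In~(b) the condition stated there is
obtained by eliminating $\eta_0$.

\begin{proof}
In both cases the hypotheses give $a_\ell=\eta_{a_\ell}$ on $\D_0$, as
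in~\eqref{key}. So Lemmas~\ref{LemMove} and~\ref{LemSame} hold, with
$\widetilde W$ in place of $\wh W$ in case~(b). Formula~\eqref{wall} holds by
the same argument as before. The hypotheses also say that the numerator of $c_i$
vanishes where $\alpha_i(x)=\eta_{\alpha_i}$. The only possible exception is
$i=0$ in case~(b) with $\alpha_n\notin S_0$, and then no $\wh\Phi$ contains
$\alpha_0$. Hence the proof in Subsection~\ref{sec32} applies.
\end{proof}

\section{Concluding remarks}

The condition $h^\ell_\eta=\hbar$ enters the proof of Theorem~\ref{ThInv} only
in~\eqref{key}, where it makes the equations of the affine subsystem consistent.
That proof does not use the assumption that $\hbar\notin\pi\ii\mathbb Q$, and it
is valid for every $\hbar\ne0$.

We have not revisited the other results of~\cite{FS}, such as the ideals with
parallel planes, the algebraic independence of the restricted operators and the
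explicit formulae for them.

\end{document}
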